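\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Optimal H\"older exponents for gradients of solutions\\ of planar elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
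We study planar elliptic equations in non-divergence form with measurable coefficients and ellipticity ratio $K$.
Baernstein and Kovalev conjectured that the best H\"older exponent for the gradient is a number $\alpha(K)$ arising from Pucci's equation in a quadrant.
We prove that $\alpha(K)$ is the exact exponent at a straight Dirichlet boundary for every $K$, and in the interior for all $K$ up to an absolute constant $K_0>1$.
For larger $K$ we obtain an explicit interior exponent whose ratio to $\alpha(K)$ tends to $1$ as $K\to\infty$.
\end{abstract}

\section{Introduction and related work}

Let $u$ solve $A(x,y):\nabla^2u=0$ in a planar domain, where $A$ is measurable, symmetric and positive definite, with ratio of eigenvalues at most $K$.
By the work of Morrey \cite{morrey} and Nirenberg \cite{nirenberg} the reflected gradient of $u$ is $K$-quasiregular, and therefore H\"older continuous with exponent $1/K$.
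Much of the theory of nonlinear equations in two variables rests on this fact \cite[Chapter 12]{gt}.
For example, Elling \cite{elling} uses it to exclude subsonic flows along infinite corners that have nonzero velocity at infinity.
He passes to log-polar coordinates, bounds the Dirichlet integral of the gradient by the integral of a Jacobian, and integrates by parts so that the walls contribute nothing.
Any positive exponent suffices for that purpose. Here we ask for the best one.

For symmetric equations in divergence form the optimal H\"older exponent of solutions was found by Piccinini and Spagnolo \cite{ps}.
The non-divergence problem has remained open.
Although $1/K$ is optimal for quasiregular maps, Baernstein and Kovalev \cite{bk} showed that gradients do better; their exponent is about $1.37/K$ for large $K$.
Hou and Zhu \cite{hz} recently improved it by refining the same Fourier series argument.
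In the other direction, reflections of a homogeneous solution of Pucci's extremal equation \cite{pucci} in a quadrant give an upper bound $\alpha(K)\sim3/K$.
It is conjectured in \cite{bk} that $\alpha(K)$ is the optimal exponent.
To our knowledge the optimal exponent was not known for any $K>1$, either in the interior or in the corresponding boundary estimate, which is the planar case of Krylov's theorem \cite{krylov}.

We solve the boundary problem completely: at a straight Dirichlet boundary the gradient is H\"older continuous with exponent $\alpha(K)$, and no better, for every $K$ (Theorem \ref{th:boundary}).
In the interior we prove the conjecture, including the endpoint exponent, for $K\le K_0$ (Theorem \ref{th:interior}).
We do \emph{not} settle the interior conjecture for $K>K_0$, and we have not computed $K_0$.
In that range Theorem \ref{th:all} gives an explicit exponent, which shows that the optimal one is asymptotic to $3/K$ as conjectured.

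The difficulty is that the extremal coefficients jump across the four rays on which the extremal solution vanishes.
A change of the coefficients near these rays raises the exponent at first order only in proportion to the distance from the rays, while second-order effects can lower it.
For Theorem \ref{th:interior} we apply the log-polar Jacobian argument of \cite{elling} to the difference between the gradient and a slowly rotated and rescaled extremal gradient.\footnote{Such modulation is a standard device in stability theory; see for example \cite{weinstein}.}
The four rays take the place of the walls, and the Jacobian is integrated against a weight vanishing on them.

For Theorem \ref{th:all} the Jacobian is integrated against a power of the radius.
Weighted estimates of this type go back to Cordes \cite{cordes}; Huang and Zhu \cite{huang} have recently used related ones for autonomous Beltrami equations.
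For Theorem \ref{th:boundary} we double one variable, in the manner of \cite{il}, and use a convexity property of partially inverted Hessians related to the one in \cite{all}.

Section \ref{sec:eq} sets up the equations and constructs the extremal solution, and section \ref{sec:thm} states the theorems.
In section \ref{sec:red} a degree argument reduces them to estimates for quasiconformal homeomorphisms.
These estimates are proved in sections \ref{sec:bdry} and \ref{sec:int} and combined in section \ref{sec:concl}.

\section{Equations and extremal solution}
\label{sec:eq}

\subsection{Solution class}

We write $z=x+iy$, and $B_r$ for the disc $|z|<r$. Throughout, $K>1$ and
\[ k=\frac{K-1}{K+1},\qquad b=\sqrt K-\frac1{\sqrt K}=\frac{2k}{\sqrt{1-k^2}}. \]
Constants $C$ depend only on $K$ unless stated otherwise.

\begin{definition}
A real function $u\in W^{2,2}_{\rm loc}$ is a \emph{$K$-solution} if $A:\nabla^2u=0$ almost everywhere for some measurable symmetric positive definite $A$ whose eigenvalues have ratio at most $K$.
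\end{definition}

\subsection{Complex gradient}

The \emph{complex gradient} $f=u_x-iu_y$ satisfies
\[ f_{\bar z}=\tfrac12\Delta u,\qquad f_z=\tfrac12(u_{xx}-u_{yy})-iu_{xy}, \]
and the eigenvalues of $\nabla^2u$ are $\lambda_\pm=f_{\bar z}\pm|f_z|$.
After normalizing $\tr A=2$ we have
$A=I+k\left[\begin{smallmatrix}\mu_1&\mu_2\\ \mu_2&-\mu_1\end{smallmatrix}\right]$,
where $\mu=\mu_1+i\mu_2$ satisfies $|\mu|\le1$. The equation becomes
\begin{equation} f_{\bar z}+k\Re(\mu f_z)=0. \label{eq:beltrami}\end{equation}
Thus $u$ is a $K$-solution if and only if $|f_{\bar z}|\le k|f_z|$, that is, $f$ is $K$-quasiregular. An equivalent condition is
\begin{equation} (\Delta u)^2\le-b^2\det\nabla^2u. \label{eq:cone}\end{equation}
On a simply connected domain every $f$ with real $f_{\bar z}$ is a complex gradient.

\subsection{Log-polar formulation}

Let $z=e^{t+i\theta}$ and set
\[ G=zf=u_t-iu_\theta,\qquad R=G_t-G,\qquad \tau=\tfrac12(G_t+iG_\theta). \]
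Then $\tau=|z|^2f_{\bar z}$ is real and $R-\tau=z^2f_z$.
We solve the quadratic inequality $\tau^2\le k^2|R-\tau|^2$ for $\tau$. It holds if and only if
\begin{equation} iG_\theta+G+R+\tfrac{b^2}2\Re R+b\nu N(R)=0 \label{eq:polar}\end{equation}
for some $\nu=\nu(t,\theta)\in[-1,1]$, where $N$ is the norm
\[ N(R)=\sqrt{|R|^2+\tfrac{b^2}4(\Re R)^2}. \]
The value $\nu=1$ corresponds to $f_{\bar z}=-k|f_z|$, which is Pucci's equation $K\lambda_++\lambda_-=0$.

\subsection{Homogeneous solution}

Put
\[ Q(\psi)=\Big(\sqrt{1+\tfrac{b^2}4\cos^2\psi}+\tfrac b2|\cos\psi|\Big)^2\in[1,K], \]
and define $\alpha=\alpha(K)\in(1/K,1)$ by
\begin{equation} \frac2\pi\int_0^{\pi/2}\frac{d\psi}{1+\alpha Q(\psi)}=\frac12. \label{eq:alpha}\end{equation}
We look for a solution $G=e^{(1+\alpha)t}G_0(\theta)$ of \eqref{eq:polar} in which $\nu$ equals $\sigma:=\sign\Re G_0$.
Then $R=\alpha G$, and for $G_0=e^{\rho+i\psi}$ the equation is equivalent to
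\begin{equation} \psi'=1+\alpha Q(\psi),\qquad
\rho'=\alpha\sin\psi\,\Big(\tfrac{b^2}2\cos\psi+b\sigma\sqrt{1+\tfrac{b^2}4\cos^2\psi}\Big). \label{eq:ode}\end{equation}
Take $\psi(0)=-\pi/2$ and $\rho(0)=0$. By \eqref{eq:alpha}, $\psi(\pi/2)=\pi/2$.
Both right-hand sides in \eqref{eq:ode} are $\pi$-periodic in $\psi$; the first is even and the second odd. Hence $G_0$ is Lipschitz and
\begin{equation} G_0(\theta+\tfrac\pi2)=-G_0(\theta),\qquad G_0(-\theta)=-\overline{G_0(\theta)}. \label{eq:sym}\end{equation}
Moreover $\sigma=\sign\sin2\theta$, and $|\Re G_0|$ is comparable to $|\sin2\theta|$. As $b\to0$,
\begin{equation} \alpha=1+O(b),\qquad G_0=-ie^{2i\theta}+O(b)\quad\text{in }W^{1,\infty}. \label{eq:smallb}\end{equation}
The imaginary part of \eqref{eq:polar} gives $\Re G_0'=-(1+\alpha)\Im G_0$, so $G=U_t-iU_\theta$ for
\[ U=\frac{|z|^{1+\alpha}}{1+\alpha}\Re G_0(\theta). \]
Since $|\nabla^2U|\le C|z|^{\alpha-1}$, the function $U$ is a $K$-solution in the whole plane.

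\begin{lemma}\label{lem:U}
$U$ vanishes on the axes, $U_y(x,0)=x^\alpha$ for $x>0$, and $U\ge xy/C$ on $[0,1]^2$.
In the open first quadrant $U$ is smooth, solves $K\lambda_++\lambda_-=0$, and satisfies $U_{xx}\le0$.
\end{lemma}
\begin{proof}
Only the last inequality is not immediate from the construction.
For $0\le\theta\le\pi/2$ we have $f_z\ne0$, because $R\neq0$. Write $f_z=|z|^{\alpha-1}e^{\ell(\theta)+i\vartheta(\theta)}$.
Differentiating $f_{\bar z}=-k|f_z|$ with respect to $z$ and taking moduli gives
\[ (\vartheta'+1-\alpha)^2+\ell'^2=k^2\big((1-\alpha)^2+\ell'^2\big). \]
Therefore $-2<\vartheta'<0$.
Now $U_{xx}=|f_z|(\cos\vartheta-k)$ and $U_{xy}=-|f_z|\sin\vartheta$.
At $\theta=0$ we have $U_{xx}=0<U_{xy}$, so we may take $\vartheta(0)=-\arccos k$.
Then $\vartheta$ stays in $[-\pi-\arccos k,-\arccos k]$, where $\cos\vartheta\le k$.
\end{proof}

\section{Theorems}
\label{sec:thm}

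\begin{theorem}\label{th:boundary}
Let $K>1$ be arbitrary. Let $u\in W^{2,2}(B_1^+)$ be a $K$-solution in $B_1^+=B_1\cap\{y>0\}$, with $u=0$ on $\{y=0\}$ and $|\nabla u|\le1$. Then
\begin{equation} |\nabla u(z)-\nabla u(0)|\le C|z|^{\alpha(K)}. \label{eq:main}\end{equation}
\end{theorem}

\begin{theorem}\label{th:interior}
There is $K_0>1$ such that for $K\le K_0$ every $K$-solution in $B_1$ with $|\nabla u|\le1$ satisfies \eqref{eq:main}.
In particular all $K$-solutions belong to $C^{1,\alpha(K)}_{\rm loc}$.
\end{theorem}

The function
\[ \Xi(\gamma)=\frac{\gamma(3+6\gamma-\gamma^2)}{(1-\gamma)^2(3+\gamma)^2} \]
increases from $0$ to $\infty$ on $(0,1)$. Define $\gamma(K)$ by $\Xi(\gamma(K))=b^{-2}$.

\begin{theorem}\label{th:all}
For every $K>1$, all $K$-solutions belong to $C^{1,\gamma}_{\rm loc}$ for each $\gamma<\gamma(K)$.
As $K\to\infty$, both $K\gamma(K)$ and $K\alpha(K)$ tend to $3$.
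\end{theorem}

The proofs are completed in section \ref{sec:concl}.

\begin{example}
The $K$-solution $U$ vanishes on $\{y=0\}$ and has $U_y(x,0)=x^{\alpha(K)}$ for $x\geq0$.
So the exponent in Theorems \ref{th:boundary} and \ref{th:interior} cannot be increased.
\end{example}

\begin{remark}
Rescaling gives sharp Liouville theorems.
A $K$-solution in a half-plane which is $W^{2,2}$ up to the boundary, vanishes there, and has $|\nabla u|=o(|z|^{\alpha(K)})$ at infinity is linear.
For $K\le K_0$ an entire $K$-solution with this growth is affine.
\end{remark}

\section{Reduction to homeomorphisms}
\label{sec:red}

We use the following standard facts; see \cite[Chapters 3--5]{aim}, and \cite{cf} for weights.
\begin{enumerate}
\item[(Q1)] A $K$-quasiregular map $g$ of $B_{2r}$ is a holomorphic function composed with a $K$-quasiconformal self-map of $B_{2r}$ fixing $0$.
Hence $g$ is continuous and obeys the argument principle.
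The quasiconformal Schwarz lemma and the Borel--Carath\'eodory inequality give $|g-g(0)|\le C\sup_{B_{2r}}|\Re g|$ on $\overline{B_r}$.
\item[(Q2)] A $K$-quasiconformal homeomorphism $F$ of $\C$ satisfies
\[ \frac{|F(z)-F(z_0)|}{|F(z')-F(z_0)|}\le C\max\{\delta^K,\delta^{1/K}\},\qquad\delta=\frac{|z-z_0|}{|z'-z_0|}, \]
with $C$ bounded for bounded $K$. As $K\to1$, those $F$ fixing $0$ and $1$ converge locally uniformly to the identity.
\item[(Q3)] For $K$ near $1$ such maps satisfy $\int_{B_r}|\nabla F|^4\le Cr^{-2}\sup_{B_{2r}}|F|^4$ with an absolute constant.
\item[(Q4)] The Beurling transform $\cS:g_{\bar z}\mapsto g_z$ is an isometry of $L^2$, and its norm on $L^p$ tends to $1$ as $p\to2$.
It is bounded on $L^p(w)$ for $1<p<\infty$ and every Muckenhoupt weight $w\in A_p$.
\end{enumerate}

Given $\mu$ on $B_1$, extend it by zero, and fix $p>2$ with $k\|\cS\|_{L^p}<1$. For $c\in\C$ the equation
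\begin{equation} h=-k\Re\big(\mu(c+\cS h)\big) \label{eq:neumann}\end{equation}
has a unique real solution $h\in L^2\cap L^p$, given by its Neumann series.
Let $F_c$ be $cz$ plus the Cauchy transform of $h$.
Then $F_c$ solves \eqref{eq:beltrami} in $\C$, depends $\R$-linearly on $c$, and satisfies
\begin{equation} |F_c(z)-cz|\le\frac{C|c|}{1+|z|}. \label{eq:principal}\end{equation}
For $c\ne0$ it takes every value exactly once, by the argument principle. So it is a $K$-quasiconformal homeomorphism of $\C$.

\begin{lemma}\label{lem:reduction}
Let $f$ solve \eqref{eq:beltrami} in $B_1$ with $|f|\le1$, and let $z_1\ne z_2$ lie in $B_{1/2}$. There is a unique $c$ with
\[ f(z_1)-f(z_2)=F_c(z_1)-F_c(z_2), \]
and it satisfies $|c|\le C$.
\end{lemma}
\begin{proof}
The $\R$-linear map $c\mapsto F_c(z_1)-F_c(z_2)$ is injective, hence bijective.
By \eqref{eq:principal} there is $z'$ with $|z'|\le C$ and $|F_c(z')-F_c(z_1)|\ge|c|$.
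By (Q2) it follows that $|F_c(z)-F_c(z_1)|\ge|c|/C_1$ for $|z|=3/4$, with $C_1=C_1(K)$.

Suppose $|c|>2C_1$. The function $g=F_c-f$ solves \eqref{eq:beltrami}, so it is quasiregular, and $g-g(z_1)$ has winding number one on $|z|=3/4$.
But $g-g(z_1)$ vanishes at both $z_1$ and $z_2$, a contradiction.
\end{proof}

\section{Boundary regularity}
\label{sec:bdry}

We identify symmetric matrices with quadratic forms $H(\xi,\eta)$.
Condition \eqref{eq:cone} is not preserved by averaging Hessians. However, one half of it is preserved by the following kind of average.

\begin{lemma}\label{lem:convex}
Suppose $(\tr H^j)^2\le-b^2\det H^j$ for $j=1,2$. Suppose also that $H^0(1,0)<0$ and
\begin{equation} H^1(\xi_1,\eta)+H^2(\xi_2,\eta)\le2H^0\Big(\frac{\xi_1+\xi_2}2,\eta\Big)\qquad\text{for all }\xi_1,\xi_2,\eta. \label{eq:three}\end{equation}
Then $K\lambda_+(H^0)+\lambda_-(H^0)\ge0$.
\end{lemma}
\begin{proof}
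Taking only one $\xi_j$ nonzero, and $\eta=0$, shows $H^j(1,0)<0$. So each $H^j$ has the form
\[ H(\xi,\eta)=P\eta^2-\frac{(\xi-S\eta)^2}T,\qquad T>0, \]
with parameters $(P_j,S_j,T_j)$. For such a form $\det H=-P/T$ and $\tr H=P-(1+S^2)/T$; in particular $P_j\ge0$.
When $P\ge0$, the inequality $K\lambda_++\lambda_-\ge0$ is equivalent to $-\tr H\le b\sqrt{-\det H}$.
This is $PT+b\sqrt{PT}\ge1+S^2$, or
\begin{equation} \sqrt{PT}+\tfrac b2\ge\sqrt{1+S^2+\tfrac{b^2}4}. \label{eq:convex}\end{equation}
The left side is concave in $(P,T)$ and the right side is convex in $S$.
Hence the form $\bar H$ with the averaged parameters $(\bar P,\bar S,\bar T)$ also satisfies \eqref{eq:convex}.

Choosing $\xi_j=S_j\eta+T_j(\xi-\bar S\eta)/\bar T$ in \eqref{eq:three} gives $\bar H\le H^0$.
The claim follows from the monotonicity of eigenvalues.
\end{proof}

\begin{proposition}\label{prop:boundary}
Suppose $\mu(\bar z)=\overline{\mu(z)}$. Then $F=F_{-i}$ satisfies $F(\bar z)=-\overline{F(z)}$, and $|\Re F(z)|\le C|z|^\alpha$ in $B_1$.
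\end{proposition}
\begin{proof}
The symmetry follows from uniqueness in \eqref{eq:neumann}.
We may assume that $\mu$ is smooth with compact support in $B_1$.
Indeed, if symmetric $\mu_j$ of this kind with $|\mu_j|\le1$ converge to $\mu$ almost everywhere, then the solutions of \eqref{eq:neumann} converge in $L^p$ and the maps $F$ converge uniformly.

Write $F=w_x-iw_y$ with $w(0)=0$. Then $w$ is a $K$-solution, smooth by elliptic regularity, and $w(x,0)=0$.
For $x\in\R$ and $(d,y)\in[0,1]^2$ let
\[ Z(x,d,y)=w(x+d,y)-w(x-d,y). \]
The complex gradient of $xy$ is $-iz$. So \eqref{eq:principal} gives $|Z-2dy|\le C\min\{d,y\}$, and $Z-2dy\to0$ uniformly as $|x|\to\infty$.
By Lemma \ref{lem:U} we can choose $M=M(K)$ such that $dy\le MU(d,y)$ on $[0,1]^2$ and $|Z|\le2MU(d,y)$ on the boundary of that square.

Let $\eps>0$ and $\Phi(d,y)=MU(d,y)+\eps(3-d^2-y^2)$.
If $Z-2\Phi$ is positive somewhere, it attains its maximum at a point with $0<d,y<1$.
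In the variables $a_1=x+d$ and $a_2=d-x$,
\[ Z-2\Phi=w(a_1,y)+\big[-w(-a_2,y)\big]-2\Phi\Big(\frac{a_1+a_2}2,y\Big). \]
The first two terms are $K$-solutions. At the maximum their Hessians satisfy \eqref{eq:three} with $H^0=M\nabla^2U-2\eps I$.
By Lemma \ref{lem:U}, $H^0(1,0)<0$ and $K\lambda_+(H^0)+\lambda_-(H^0)=-2\eps(K+1)$. This contradicts Lemma \ref{lem:convex}.

Letting $\eps\to0$ and repeating the argument for $-w$, we obtain $|Z|\le2MU(d,y)$.
Divide by $y$ and let $y\to0$:
\[ |w_y(x+d,0)-w_y(x-d,0)|\le2Md^\alpha. \]
Since $w_x=0$ on the real axis, $|F(r)-F(0)|\le Cr^\alpha$ for $0<r<1$.
By (Q2) the same bound holds on the whole circle $|z|=r$. Finally $\Re F(0)=0$.
\end{proof}

\section{Interior regularity}
\label{sec:int}

\subsection{Arbitrary ellipticity}

\begin{proposition}\label{prop:all}
For $0<\gamma<\gamma(K)$ we have $|F_c(z)-F_c(0)|\le C(K,\gamma)|c||z|^\gamma$ in $B_1$.
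\end{proposition}
\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(|z|^{-2\gamma})$; this weight belongs to $A_2$. We claim that
\begin{equation} \|\cS h\|^2-\|h\|^2\le4\,\Xi(\gamma)\|h\|^2\qquad\text{for \emph{real} }h. \label{eq:weighted}\end{equation}
By density we may take $h\in C_c^\infty(\C\setminus\{0\})$.
Let $u$ be the Newtonian potential of $2h$ minus its affine Taylor polynomial at $0$.
Its complex gradient has $f_{\bar z}=h$ and $f_z=\cS h$, so the left side of \eqref{eq:weighted} is the weighted integral of the Jacobian of $f$.

Put $\beta=1+\gamma$. Since $u=O(|z|^2)$ at $0$ and $u=O(|z|)$ at infinity, $e^{-\beta t}u$ and its derivatives decay exponentially as $t\to\pm\infty$.
Expand it in the modes $e^{i\omega t+in\theta}$ and put $\zeta=\beta+i\omega$. The operators
\[ 2|z|^2h=(\partial_t^2+\partial_\theta^2)u,\qquad 2z^2\cS h=(\partial_t-i\partial_\theta)(\partial_t-i\partial_\theta-2)u \]
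have the symbols $(\zeta+n)(\zeta-n)$ and $(\zeta+n)(\zeta+n-2)$.
Because $u$ is real, the modes $(\omega,n)$ and $(-\omega,-n)$ have equal amplitude.
By Plancherel's theorem it therefore suffices to bound
\[ \frac12\Big(\frac{|\zeta+n-2|^2}{|\zeta-n|^2}+\frac{|\zeta-n-2|^2}{|\zeta+n|^2}\Big)-1
=4\gamma\,\frac{(2\beta-1)n^2-\beta^2-\omega^2}{|\zeta-n|^2|\zeta+n|^2}. \]
This is negative for $|n|\le1$. For $|n|\ge2$ it is largest at $\omega=0$, where it equals
\[ 4\gamma\Big(\frac{2\beta-1}{n^2-\beta^2}+\frac{2\gamma\beta^2}{(n^2-\beta^2)^2}\Big). \]
This decreases in $n^2$ and equals $4\,\Xi(\gamma)$ for $|n|=2$, which proves \eqref{eq:weighted}.

Since $k^{-2}=1+4b^{-2}$, we have $k^2(1+4\,\Xi(\gamma))<1$.
So the Neumann series for \eqref{eq:neumann}, all of whose terms are real, converges in $\|\cdot\|$.
The area of $F_c(B_r)$ is then at most $\int_{B_r}|c+\cS h|^2\le C(K,\gamma)|c|^2r^{2\gamma}$ for $r\le1$.
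By (Q2), for $|z|=r$ the set $F_c(B_r)$ contains a disc of radius $|F_c(z)-F_c(0)|/C$.
\end{proof}

\subsection{The exact exponent}

\begin{proposition}\label{prop:interior}
There is $K_0>1$ with the following property. If $K\le K_0$ and $F$ is a $K$-quasiconformal homeomorphism of $\C$ with real $F_{\bar z}$, $F(0)=0$ and $|F(1)|=1$, then $|F(z)|\le C|z|^\alpha$ in $B_1$.
\end{proposition}

\begin{proof}
We take $b$ small. In this proof the constants in $\lesssim$ and $O(\cdot)$, and the constants $c,C>0$, are absolute.
The symbol $\eps$ denotes quantities that tend to $0$ with $b$, uniformly in $F$. Integrals in $\theta$ are over a period.

\paragraph{Modulation}
Let $G=zF$. Write $\langle g\rangle=\frac1{2\pi}\int ge^{-2i\theta}d\theta$ and $c_0=\langle G_0\rangle=-i+O(b)$, and put
\[ a(t)=e^{-(1+\alpha)t}\frac{\langle G(t,\cdot)\rangle}{c_0},\qquad E(t)=\int_{-\infty}^te^{t'-t}a(t')\,dt'. \]
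Apply (Q2) to the maps $F(e^tz)/F(e^t)$.
As $b\to0$ it shows that $G(t+t',\theta)/G(t,0)\to e^{2t'+2i\theta}$, locally uniformly in $t'$ and uniformly in $t$ and $F$.
It also gives $|a(t+t')|\lesssim e^{|t'|/2}|a(t)|$.
Hence $|E/a-1|\le\eps$, and we can write $E=e^{P-2i\Theta}$ with real $C^1$ functions $P,\Theta$. Define $\phi$ by
\begin{equation} G(t,\theta+\Theta(t))=e^{(1+\alpha)t+P(t)}\big(G_0(\theta)+\phi(t,\theta)\big). \label{eq:ansatz}\end{equation}
By \eqref{eq:smallb} and (Q3),
\begin{equation} |\phi|\le\eps,\qquad|P(0)|\lesssim1,\qquad\int_t^{t+1}\!\!\int|\nabla\phi|^4\lesssim1\quad\text{for all }t. \label{eq:apriori}\end{equation}
It therefore suffices to bound $P(-L)$ from above, uniformly in $L>0$.

From $E'=a-E$ and $c_0+\langle\phi\rangle=c_0a/E$ we obtain
\begin{equation} P'-2i\Theta'=\frac{\langle\phi\rangle}{c_0},\qquad\text{so}\qquad p:=|P'|+|\Theta'|\lesssim\int|\phi|\,d\theta\le\eps. \label{eq:mod}\end{equation}

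\paragraph{Equation for the remainder}
Up to the positive factor in \eqref{eq:ansatz}, $R$ equals $\alpha G_0+Y$, where
\[ Y=\alpha\phi+\phi_t+P'G_0-\Theta'G_0'+Y_2,\qquad Y_2=P'\phi-\Theta'\phi_\theta. \]
With $v=|\phi|+|\nabla\phi|+p$ we have $|Y|\lesssim v$ and $|Y_2|\le pv$.
In the rotated coordinates write $\nu=\sigma(1-s)$, so that $0\le s\le2$ measures the deviation from the extremal choice of $\nu$.
Subtracting the equation for $G_0$ from \eqref{eq:polar} gives
\begin{equation} i\phi_\theta+\phi+MY=b\sigma q, \label{eq:remainder}\end{equation}
where, with $N'$ the real differential of $N$,
\begin{align*}
MY&=Y+\tfrac{b^2}2\Re Y+b\sigma N'(G_0)Y,\\
q&=sN(\alpha G_0+Y)-\big[N(\alpha G_0+Y)-N(\alpha G_0)-N'(G_0)Y\big].
\end{align*}
The bracket lies between $0$ and $C\min\{|Y|,|Y|^2\}$, and $N(\alpha G_0+Y)\ge\frac34-|Y|$. Hence
\begin{equation} |q|\lesssim s+\min\{v,v^2\},\qquad q\ge\tfrac12s-Cv^2. \label{eq:q}\end{equation}

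We have $M=I+bB(\theta)$, where $B$ is bounded, $\R$-linear and independent of $t$.
Let $\Pi\phi=\langle\phi\rangle e^{2i\theta}$. By \eqref{eq:smallb} and \eqref{eq:mod}, $P'G_0-\Theta'G_0'=\Pi\phi+O(bp)$. So \eqref{eq:remainder} implies
\begin{equation} \cD\phi:=\phi_t+i\phi_\theta+2\phi+\Pi\phi=-bB\phi_t+g,\qquad|g|\lesssim b(|\phi|+p+|q|)+pv. \label{eq:D}\end{equation}
In particular
\begin{equation} |\cD\phi|\lesssim bs+\eps v. \label{eq:crude}\end{equation}

Fix $L$ and let $\Omega=\{-L\le t\le0\}$.
Let $\tphi$ be $\phi$ times a cutoff in $t$ which equals $1$ on $[-L,0]$, vanishes outside $[-L-1,1]$, and has bounded derivative. By \eqref{eq:apriori},
\begin{equation} \cD\tphi=-bB\tphi_t+g1_\Omega+g_e, \label{eq:cut}\end{equation}
where $g_e$ is supported over two unit intervals in $t$ and $\|g_e\|_4\lesssim1$. Put $m(\theta)=|\sin2\theta|$ and
\[ D=\iint_\Omega ms,\qquad V_j=\iint_\Omega mv^j\quad(j=2,4),\qquad\cE=1+D+V_2+V_4. \]
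All of these are finite. We will bound the remainder in terms of $D$.

\paragraph{Linear estimates}
On $e^{i\omega t+in\theta}$ the operator $\cD$ has symbol $i\omega+2-n$ if $n\ne2$, and $i\omega+1$ if $n=2$.
So $\cD^{-1}$ and $\cD^{-1}\partial_t$ are bounded on $L^2$.
Summing geometric series shows that the kernel of $\cD^{-1}$ is $O\big(e^{-|t|/2}/(|t|+|\theta|)\big)$ for $|\theta|\le\pi$.
It thus lies in $L^1_tL^j_\theta$ for $j<\infty$, and Young's inequality gives
\begin{equation} \|\cD^{-1}h\|_j\lesssim\|h\|_{L^j_tL^1_\theta}\qquad(j=2,4). \label{eq:young}\end{equation}
By H\"older's inequality,
\begin{equation} \int_{\{m\le\delta\}}|h|\,d\theta\lesssim\delta^{1/2}\Big(\int m|h|^4d\theta\Big)^{1/4}\qquad(\delta>0). \label{eq:holder}\end{equation}
The weight $m$ belongs to $A_4$ in the $(t,\theta)$-plane.\footnote{It does not belong to $A_2$, which is why $V_2$ needs a separate argument.}
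Apply (Q4) to $\tphi$ times cutoffs at unit scale and sum.
The lower-order terms are bounded by \eqref{eq:young} and \eqref{eq:holder} with $\delta=1$, and we get
\[ \iint m|\nabla\tphi|^4+\|\tphi\|_4^4\lesssim\iint m|\cD\tphi|^4. \]
By \eqref{eq:crude} the right side is $\lesssim1+b^4D+\eps V_4$. By \eqref{eq:mod} the left side controls $V_4$. Hence
\begin{equation} V_4+\iint m|\nabla\tphi|^4+\|\tphi\|_4^4\lesssim1+b^4D. \label{eq:L4}\end{equation}

For $-L\le t\le0$ let $H(t)^2=\int m(s+v^2+v^4)\,d\theta$, so that $\int H^2dt\le\cE$. Then
\begin{equation} \int m|q|\,d\theta\lesssim H^2,\qquad\int|q|\,d\theta\lesssim H. \label{eq:H}\end{equation}
The first bound follows from \eqref{eq:q}, and it implies the second on $\{m>H\}$.
The set $\{m\le H\}$ has measure $\lesssim H$, and there we use $|q|\lesssim1+v$ and \eqref{eq:holder}.

Now apply $\cD^{-1}$ to \eqref{eq:cut}, writing $B\tphi_t=\partial_t(B\tphi)$. By \eqref{eq:mod}, \eqref{eq:young}, \eqref{eq:holder} and \eqref{eq:H},
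\[ \|\tphi\|_2\lesssim1+b\|\tphi\|_2+b\,\cE^{1/2}+\|\tphi\|_4V_4^{1/4}. \]
With \eqref{eq:L4} this yields
\begin{equation} \|\tphi\|_2^2\lesssim1+b^2\cE. \label{eq:L2}\end{equation}

\paragraph{Traces on the rays}
Let $(\cdot,\cdot)$ be the real inner product of $L^2(\R_t;\C)$.
Let $\Sigma$ be the Fourier multiplier $\sign\omega$ in $t$. It is a self-adjoint isometry of $L^2$, and it is bounded on $L^4$ by the theorem of M.~Riesz. Set
\[ \Lambda(\theta)=\big\||\partial_t|^{1/2}\tphi(\cdot,\theta)\big\|_{L^2(\R)}^2,\qquad T=\sup_\theta\|\tphi(\cdot,\theta)\|^2_{L^2(\R)}<\infty. \]
Equation \eqref{eq:cut} can be written as
\[ \tphi_\theta=i\tphi_t+ibB\tphi_t+\hat g,\qquad|\hat g|\le2|\tphi|+|\Pi\tphi|+|g|1_\Omega+|g_e|. \]
The symbol of $i\partial_t$ is $-\omega$, and $B$ does not depend on $t$. Therefore
\begin{align*}
\tfrac12\tfrac d{d\theta}(\tphi,\Sigma\tphi)&=-(1+O(b))\Lambda+(\hat g,\Sigma\tphi),\\
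\tfrac12\tfrac d{d\theta}(\tphi,\tphi)&=O(\Lambda)+(\hat g,\tphi).
\end{align*}
The first line has integral zero over a period, and the second bounds the oscillation of $(\tphi,\tphi)$. Thus
\begin{equation} \int\Lambda\,d\theta+T\lesssim\|\tphi\|_2^2+\sum_{\chi\in\{\tphi,\Sigma\tphi\}}\iint|\hat g||\chi|. \label{eq:trace}\end{equation}

We estimate the last integral using the bound for $g$ in \eqref{eq:D}.
The terms $|\tphi|$, $|\Pi\tphi|$, $bp$ and $g_e$ contribute $\lesssim1+\|\tphi\|_2^2$.
Since $m^{-1/2}$ is integrable, H\"older's inequality together with \eqref{eq:L4} and \eqref{eq:L2} gives
\[ \iint_\Omega pv|\chi|\lesssim\|\tphi\|_2\,V_4^{1/4}\,\|\chi\|_4\lesssim1+b^2\cE. \]

It remains to treat $b|q|$. Let $W(t)=\int m|\chi_\theta|^4d\theta$; then $\int W\,dt\lesssim\cE$ by \eqref{eq:L4}.
Integrate $\chi_\theta$ from the nearest of the four rays $\theta_j=j\pi/2$. By \eqref{eq:holder} and $m^{1/2}W^{1/4}\le m+W^{1/2}$,
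\[ |\chi(t,\theta)|\lesssim\sum_j|\chi(t,\theta_j)|+W(t)^{1/2}+m(\theta). \]
Hence \eqref{eq:H} yields
\[ \iint_\Omega|q||\chi|\lesssim\int_{-L}^0\Big(H\sum_j|\chi(t,\theta_j)|+HW^{1/2}+H^2\Big)dt\lesssim T+\cE. \]
We insert these bounds in \eqref{eq:trace} and absorb the term $bT$:
\begin{equation} \int\Lambda\,d\theta\lesssim1+b\,\cE. \label{eq:half}\end{equation}

\paragraph{Weighted Dirichlet integral}
Write $\tphi=\phi^1+i\phi^2$, with Jacobian $J=\phi^1_t\phi^2_\theta-\phi^1_\theta\phi^2_t$. Then
\[ |\nabla\tphi|^2=|\tphi_t+i\tphi_\theta|^2+2J,\qquad J=\partial_t(\phi^1\phi^2_\theta)-\partial_\theta(\phi^1\phi^2_t). \]
Since $m$ is Lipschitz, integration by parts gives
\[ \iint mJ=\iint m'\phi^1\phi^2_t\lesssim\int\Lambda\,d\theta. \]
By \eqref{eq:crude},
\[ \iint m|\tphi_t+i\tphi_\theta|^2\lesssim1+\|\tphi\|_2^2+b^2D+\eps V_2. \]
Together with \eqref{eq:mod}, \eqref{eq:L2} and \eqref{eq:half} this shows $V_2\lesssim1+b\,\cE$.
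Adding \eqref{eq:L4} gives $\cE\lesssim1+D$ for small $b$. Consequently
\begin{equation} V_2\lesssim1+bD,\qquad\|\tphi\|_2^2\lesssim1+b^2D. \label{eq:final}\end{equation}

\paragraph{Growth of the amplitude}
By Euler's identity for $N$, the equation for $G_0$ reads $G_0'=\mathsf AG_0$ with the $\R$-linear map $\mathsf A=i(I+\alpha M)$.
Its trace $\alpha b\sigma\Im G_0/N(G_0)$ is odd in $\theta$ by \eqref{eq:sym}.
So $\varpi=\exp(-\int_0^\theta\tr\mathsf A)$ is periodic, even, and equal to $1+O(b)$. Put $X=\varpi G_0$.
Differentiating the determinant $\Im(\overline{G_0}\phi)$ gives
\[ \partial_\theta\Im(\overline X\phi)=-\Re\big(\overline X(i\phi_\theta+\phi+\alpha M\phi)\big). \]
We multiply \eqref{eq:remainder} by $\overline X$, take real parts and integrate in $\theta$. Since $\sigma\Re X=|\Re X|$, the result is
\begin{equation} \int\Re\big(\overline XM(\phi_t+P'G_0-\Theta'G_0'+Y_2)\big)\,d\theta=b\int|\Re X|\,q\,d\theta. \label{eq:wronski}\end{equation}
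The linear form
\[ \Re(\overline XMY)=\Re(\overline XY)+\tfrac{b^2}2\Re X\,\Re Y+b|\Re X|\,N'(G_0)Y \]
has coefficients that are uniformly Lipschitz in $\theta$ and independent of $t$. We examine the four terms on the left of \eqref{eq:wronski}.
\begin{itemize}
\item The first is the $t$-derivative of a bounded function, by \eqref{eq:apriori}.
\item The second is $\kappa P'$ with a constant $\kappa=2\pi+O(b)$.
\item The third vanishes. Indeed $\Re(\overline XMG_0')$ equals
\[ \varpi\Big(\tfrac12(|G_0|^2)'+\tfrac{b^2}4((\Re G_0)^2)'+b|\Re G_0|\,(N(G_0))'\Big), \]
which is odd by \eqref{eq:sym}.
\item After an integration by parts in $\theta$, the fourth has modulus $\lesssim p\int|\phi|\,d\theta\lesssim\int|\phi|^2d\theta$.
\end{itemize}
On the right, $|\Re X|$ is comparable to $m$. Integrate \eqref{eq:wronski} over $[-L,0]$ and use \eqref{eq:q} and then \eqref{eq:final}:
\begin{align*}
\kappa\big(P(0)-P(-L)\big)&\ge cbD-CbV_2-C\|\tphi\|_2^2-C\\
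&\ge(cb-Cb^2)D-C.
\end{align*}
For small $b$ the coefficient of $D$ is positive, so $P(-L)\le C$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{th:boundary}]
The odd extension of $u$ lies in $W^{2,2}(B_1)$.
Its complex gradient satisfies $f(\bar z)=-\overline{f(z)}$ and solves \eqref{eq:beltrami} with $\mu(\bar z)=\overline{\mu(z)}$.
For non-real $z\in B_{1/2}$ we have
\[ f(z)-f(\bar z)=2\Re f(z),\qquad F_{-i}(z)-F_{-i}(\bar z)=2\Re F_{-i}(z)\ne0. \]
So the constant in Lemma \ref{lem:reduction} for the pair $z,\bar z$ is $c=-i\Re f(z)/\Re F_{-i}(z)$.
That lemma and Proposition \ref{prop:boundary} give $|\Re f(z)|\le C|z|^\alpha$ in $B_{1/2}$.
By (Q1), \eqref{eq:main} follows for $|z|<1/4$. For larger $|z|$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:interior} and \ref{th:all}]
Let $|f|\le1$ in $B_1$ and $0<|z|<1/2$.
By Lemma \ref{lem:reduction}, $f(z)-f(0)=F_c(z)-F_c(0)$ with $|c|\le C$, and we may assume $c\neq0$.
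By \eqref{eq:principal}, $|F_c(1)-F_c(0)|\le C$.
For $K\le K_0$ we apply Proposition \ref{prop:interior} to $(F_c-F_c(0))/|F_c(1)-F_c(0)|$ and obtain \eqref{eq:main}.
For arbitrary $K$, Proposition \ref{prop:all} gives the same estimate with any exponent $\gamma<\gamma(K)$.
Gradients of $K$-solutions are locally bounded by (Q1), so translation and scaling give the H\"older continuity.

Finally $\Xi(\gamma)=\gamma/3+O(\gamma^2)$, so $b^2\gamma(K)\to3$ as $K\to\infty$.
The example $U$ shows $\gamma(K)\le\alpha(K)$.
Inserting $Q\ge b^2\cos^2\psi$ in \eqref{eq:alpha} gives $\frac12\le(1+\alpha b^2)^{-1/2}$, that is, $b^2\alpha(K)\le3$.
Since $b^2/K\to1$, both limits follow.
\end{proof}

\end{document}
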